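\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\din}{in}
\DeclareMathOperator{\dout}{out}

\title{Matching Barcodes in Many Parameters:\\ A Polylogarithmic Loss Is Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The induced matching theorem of Bauer and Lesnick turns a morphism of one-parameter persistence modules with $\eps$-trivial kernel and cokernel into a matching of barcodes with error $\eps$. We prove a matching theorem for interval-decomposable modules in any number of parameters. It holds whenever the bars have no necks, and so covers all convex intervals and all upsets. The error is $\eps$ times a power of $\log r$, where $r$ bounds the pointwise dimension, and it does not depend on the number of parameters. Earlier bounds were linear in $r$ or in the number of parameters.

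We also show that a loss of order $\sqrt{\log r/\log\log r}$ is unavoidable, both for free modules and for sums of convex upsets in the plane. This disproves Bjerkevik's stability conjecture for upsets and the Lipschitz form of the Botnan--Lesnick conjecture for convex intervals.
\end{abstract}

\section{Introduction}

A pointwise finite dimensional persistence module indexed by $\R$ is a direct sum of interval modules \cite{CB}. The intervals that occur, called bars, form its barcode. Barcodes are useful because they are stable: modules that are algebraically close have barcodes that can be matched closely. This paper asks how much of that stability survives for barcodes of $\R^m$-indexed modules.

\paragraph{The Induced Matching Theorem}
Suppose $f:M\to N$ is a morphism of one-parameter modules whose kernel and cokernel are $\eps$-trivial. Bauer and Lesnick \cite{BL} match the barcodes of $M$ and $N$ so that endpoints move by at most $\eps$ and unmatched bars have length at most $\eps$. The algebraic stability theorem \cite{CCGGO} follows: the bottleneck distance $d_B$ is at most the interleaving distance $d_I$. Wasserstein versions of these results, again in one parameter, are given in \cite{ST,AGRS}.

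\paragraph{Earlier Results in Several Parameters}
For $m\ge2$, some condition on the bars is needed. Botnan and Lesnick \cite[Example 9.1]{BoL} showed that cutting a bar at a thin neck changes the module little and the barcode a great deal.

For bars of special shapes, Bjerkevik \cite{B21} proved $d_B\le(2m-1)d_I$ for rectangles and $d_B\le(m-1)d_I$ for free modules. His method also applies to hooks \cite{BOOS}. He later proved a stability theorem for approximate decompositions of arbitrary modules of pointwise dimension at most $r$, with a loss of $2r$ \cite{B25}. For sums of upsets this gives $d_B\le O(r)\,d_I$. That proof uses prunings, and Nehme \cite{N} showed that a factor linear in $r$ is inherent in comparing $d_B$ with the pruning distance. Ali, Needham, Stefanou and Zhou \cite{ANSZ} obtain the constant $2$ for intersection-closed families of bars, but for the Hausdorff distance, which ignores multiplicities. For rectangles, Ali and Needham \cite{AN} identify $d_B$ with the length metric associated to $d_I$.

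\paragraph{Two Conjectures}
Bjerkevik \cite{B25} conjectured that $d_B\le c\,d_I$ for sums of upsets, with an absolute constant $c$. This is equivalent to a statement about the zero patterns of a matrix and its inverse \cite[Conjecture 6.10]{B25}. The survey \cite{BBS} describes it as the combinatorial core of one of the main open questions in persistence. The Botnan--Lesnick conjecture, in the Lipschitz form recorded in \cite{ANSZ}, predicts such an inequality for convex bars. The largest ratio $d_B/d_I$ that we know of in the literature for these classes is $3$ \cite{B21,BBK}.

\subsection{Polylogarithmic Stability of Barcodes}

\paragraph{The Matching Theorem}
We call a bar \emph{neckless} if, roughly, eroding it never breaks it into pieces. Let $M$ and $N$ be $\R^m$-indexed modules with neckless bars and pointwise dimension at most $r$. Our main result, Theorem~\ref{thm:main}, says that a morphism $M\to N$ with $\eps$-trivial kernel and cokernel yields a matching in which
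\begin{enumerate}[(i)]
\item matched bars are $O(\eps\log^5r)$-interleaved, and
\item unmatched bars are $O(\eps\log^{11}r)$-trivial.
\end{enumerate}
The constants are absolute, and the barcodes may be infinite. For sums of upsets we get $d_B\le O(\log^5r)\,d_I$ in place of $O(r)\,d_I$.

\paragraph{A Lower Bound}
Both conjectures are false over every field. Theorem~\ref{thm:lower} gives sums of at most $r$ convex upsets in $\R^2$ with
\[d_I\le1\qquad\text{and}\qquad d_B\ge c\sqrt{\log r/\log\log r},\]
where $c>0$ is absolute. The same holds for free modules when $m$ is allowed to grow. The optimal loss in each of these classes is therefore $(\log r)^{\Theta(1)}$.

We do not determine the exponent, which for upsets lies between $1/2$ and $5$. Our matching is also not canonical. For $m=1$ the theorem of \cite{BL} remains sharper; the gain here is in the range of modules covered.

\paragraph{Methods}
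An interleaving gives a matrix $\Theta$ with $\Theta^2=1$, and the support of $\Theta$ is a directed graph on the bars. Two bars are close if they lie on a short directed cycle. As in \cite{B21}, we find the matching by verifying Hall's condition. If every edge lay on a short cycle, a nonzero term of $\det\Theta$ would already be a good matching. We reduce to that case by repeated surgery on $\Theta$, adding few vertices and stretching distances very little (Section~\ref{sec:extract}). The places to operate are found by Seymour's ball-growing argument \cite{S} (Section~\ref{sec:cores}). The lower bound comes from a telescoping identity on the flags of a finite vector space.

The idea of cutting a controlled isomorphism, and of moving an idempotent along a row of copies, is borrowed from controlled $K$-theory \cite{PW}. There the metric is symmetric, whereas our difficulty lies in its asymmetry.

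\section{Preliminaries}

We fix a field $K$. Logarithms are to base $2$, and $O(\cdot)$ hides only absolute constants.

\subsection{Persistence Modules and Barcodes}

\paragraph{Modules and Interleavings}
A \emph{module} is a functor from the poset $\R^m$ to $K$-vector spaces. For $p\in\R^m$ and $s\in\R$, we write $p+s$ for $p+(s,\dots,s)$, and we set $M(s)_p=M_{p+s}$. For $s\ge0$, the structure maps give a morphism $\varphi^s:M\to M(s)$. We call $M$ \emph{$s$-trivial} if $\varphi^s=0$. A \emph{$\delta$-interleaving} is a pair of morphisms $M\to N(\delta)$ and $N\to M(\delta)$ whose two composites equal $\varphi^{2\delta}$. The infimum of such $\delta$ is $d_I(M,N)$.

\paragraph{Barcodes and Matchings}
A subset of $\R^m$ is \emph{connected} if any two of its points are joined within it by a chain of comparable pairs. An \emph{interval} is a nonempty, connected, order-convex set $I$. The module $C(I)$ is $K$ on $I$ and $0$ elsewhere, with identity maps within $I$. If $M\cong\bigoplus_{I\in\B_M}C(I)$, then $M$ is \emph{interval-decomposable}, and the multiset $\B_M$ is unique by Azumaya's theorem. We apply the words ``trivial'' and ``interleaved'' to $I$ when they hold for $C(I)$.

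A \emph{matching} is a bijection between a part of $\B_M$ and a part of $\B_N$. It is a \emph{$\delta$-matching} if matched bars are $\delta$-interleaved and unmatched bars are $2\delta$-trivial. The infimum of such $\delta$ is $d_B(M,N)$.

\paragraph{Neckless Intervals}
For $s\ge0$, put $I[s]=\{p: p\in I,\ p+s\in I\}$. We call $I$ \emph{neckless} if, whenever $0\le s<t$ and $I[t]\neq\emptyset$, the set $I[t]$ lies in a single connected component of $I[s]$.

\begin{example}
If $I$ is an upset, a downset, or has a least element, then $I[s]$ is empty or of the same kind, so $I$ is neckless. This covers free modules and hooks.

Geometrically convex intervals, including rectangles and all intervals in $\R$, are also neckless. Indeed, if $p\in I[t]$, then $I[s]$ contains the box from $p$ to $p+t-s$. Thus $p$ lies below an interior point of the convex set $I[s]$, and the interior of a convex set is connected.
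\end{example}

\subsection{Systems}

A \emph{system} is a finite set $X$, with each element declared even or odd, together with a matrix $\Theta\in K^{X\times X}$ such that $\Theta^2=1$ and $\Theta$ is \emph{odd}. The latter means that $\Theta_{yx}=0$ when $x$ and $y$ have the same parity.

We draw an edge $x\to y$ when $\Theta_{yx}\ne0$. Walks are directed, and $d(x,y)\in[0,\infty]$ is the length of a shortest walk from $x$ to $y$. The \emph{round-trip distance}
\[\bar d(x,y)=d(x,y)+d(y,x)\]
is an extended metric. \emph{Balls} in a system refer to the distance in the underlying undirected graph.

The even-to-odd and odd-to-even blocks of $\Theta$ are inverse to each other. Expanding a determinant shows that some bijection from the even vertices to the odd ones runs along edges.

\paragraph{Doubling}
Let $\Psi$ be any odd matrix on $X$. Then
\begin{equation}\label{eq:double}
\begin{pmatrix}\Psi&1\\1-\Psi^2&-\Psi\end{pmatrix}
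\end{equation}
squares to $1$. It defines a system on two copies of $X$, with parities reversed in the second copy. This is a form of Whitehead's lemma.

\paragraph{Elimination}
Let $z^0,z^1$, for $z$ in some index set $Z$, be distinct vertices of a system. Suppose that the block of $\Theta$ with columns $z^0$ and rows $z^1$ is the identity. Then the remaining vertices form a system with matrix
\begin{equation}\label{eq:elim}
\Theta'_{ba}=\Theta_{ba}-\sum_{z\in Z}\Theta_{b,z^0}\Theta_{z^1,a}.
\end{equation}
To see this, recall that the inverse of a Schur complement is the complementary block of the inverse. Apply this to the even-to-odd block, pivoting on the even $z^0$. Then apply it to the odd-to-even block, pivoting on the odd $z^0$.

\section{Extraction}\label{sec:extract}

The following surgery changes a system so that walks starting in a given set stay near that set for a long time. It will be applied many times, so it matters that the factor in (b) is close to $1$.

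\begin{lemma}[Extraction]\label{lem:extract}
Let $(Y,\Theta)$ be a system and $t\ge2$ an integer. Let $Z=\bigsqcup_iZ_i\subseteq Y$, and suppose that no walk of length at most $t$ leads from $Z_i$ to $Z_j$ for $i\neq j$. Let $\Omega_i$ be the set of vertices on walks of length at most $t$ from $Z_i$ to $Z_i$, and put $\Omega=\bigcup_i\Omega_i$. Then there are a system $Y'$ and a map $\pi:Y'\to Y$ with these properties.
\begin{enumerate}[(a)]
\item Each $y$ has one preimage of its own parity. If $y\in\Omega\setminus Z$, it has in addition one even and one odd preimage. There are no others.
\item $d(\pi a,\pi b)\le(1+4/t)\,d(a,b)+3$ for all $a,b\in Y'$.
\item Every walk of length less than $t$ that starts in $\pi^{-1}Z_i$ ends in $\pi^{-1}\Omega_i$.
\item $\pi$ is injective on the set of vertices of walks of length less than $t$ from $\pi^{-1}Z$ to $\pi^{-1}Z$.
\end{enumerate}
\end{lemma}

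\begin{proof}
Put $\din(y)=d(Z,y)$ and $\dout(y)=d(y,Z)$, so that $\Omega=\{\din+\dout\le t\}$. The $\Omega_i$ are disjoint. Indeed, two of the defining walks that cross at a vertex can be recombined into walks $Z_i\to Z_j$ and $Z_j\to Z_i$ of total length at most $2t$.

Call an edge $x\to y$ \emph{inner} if $\din(x)+1+\dout(y)\le t$. Both ends of an inner edge lie in the same $\Omega_i$. Let $\Psi$ be obtained from $\Theta$ by keeping only the inner edges, and let $\Psi_0$ be its even-to-odd part.

Take three copies $y^0,y^1,y^2$ of each vertex $y$, with the parity of $y^1$ reversed, and let $\pi y^j=y$. Put
\[
\widehat\Theta=\begin{pmatrix}\Theta&0&0\\ u&-\Psi&1-\Psi^2\\-\Psi_0&1&\Psi\end{pmatrix},
\qquad u=\Psi_0\Theta+\Psi\Psi_0 .
\]
This matrix is odd, and multiplying out gives $\widehat\Theta^2=1$. For $y\notin\Omega$, the vertices $y^1$ and $y^2$ are joined only to each other, and we delete them.

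Call a pair $(x,y)$ \emph{good} if $\din(x)+2+\dout(y)\le t$. Every walk of length $2$ from $x$ to $y$ then consists of inner edges. Hence
\begin{equation}\label{eq:good}
u_{yx}=(\Psi^2)_{yx}=(\Theta^2)_{yx}=\delta_{xy}\qquad\text{for good pairs }(x,y).
\end{equation}
All pairs in $Z\times Z$ are good. We may therefore eliminate the vertices $z^0,z^1$ for $z\in Z$ by \eqref{eq:elim}. Let $Y'$ be the result. Property (a) is clear. An edge $a\to b$ of $Y'$ is either an edge of $\widehat\Theta$ or is \emph{composite}, meaning that $\widehat\Theta$ has edges $a\to z^1$ and $z^0\to b$ for some $z\in Z$.

To prove (b), put $\psi(s)=2\min(s/t,1)$ and define $h$, with values in $[-2,1]$, by
\[h(y^0)=h(y^2)=-\psi(\din(y)),\qquad h(y^1)=\psi(\dout(y))-1.\]
We claim that each edge $a\to b$ of $\widehat\Theta$ satisfies
\begin{equation}\label{eq:gauge}
d(\pi a,\pi b)\le1+2/t+h(b)-h(a).
\end{equation}
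By \eqref{eq:good}, there are three kinds of edges.
\begin{itemize}
\item An edge coming from the blocks $\Theta$, $\pm\Psi$ or $-\Psi_0$ lies over an edge $x\to y$. Either both of its ends are in copy $1$, or neither is. Since $\din(y)\le\din(x)+1$ and $\dout(y)\ge\dout(x)-1$, we have $h(b)-h(a)\ge-2/t$.
\item For an edge $x^1\to x^2$ or $x^0\to x^1$, the left side is $0$. Since $x\in\Omega$, we have $|h(b)-h(a)|\le1$.
\item For an edge $x^0\to y^1$ or $x^2\to y^1$ with $(x,y)$ not good, the left side is at most $2$. Since $\din(x)+\dout(y)\ge t-1$, we have $h(b)-h(a)\ge1-2/t$.
\end{itemize}
This proves \eqref{eq:gauge}. For $z\in Z$ we have $h(z^0)=0$ and $h(z^1)=-1$. Adding two instances of \eqref{eq:gauge} shows that composite edges satisfy it with $4/t$ in place of $2/t$. Summing along a walk gives (b).

For (c) and (d), note that $\pi^{-1}Z=\{z^2:z\in Z\}$. An edge of $\widehat\Theta$ that starts in copy $1$ or $2$ ends in one of these copies, over the same $\Omega_i$. On these two copies define
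\[F(x^2)=\din(x),\quad F(x^1)=t-\dout(x),\qquad G(x^2)=\dout(x)-1,\quad G(x^1)=\dout(x).\]
The three cases above show that along an edge, $F$ increases by at most $1$ and $G$ decreases by at most $1$. Now $F(z^2)=0$ and $F(z^1)=t$ for $z\in Z$. A walk of length less than $t$ from $\pi^{-1}Z$ therefore uses no composite edge, and (c) follows.

Suppose such a walk visits a vertex $y^1$ and ends in $\pi^{-1}Z$. By $F$, it takes at least $t-\dout(y)$ steps to reach $y^1$. By $G$, it takes at least $\dout(y)+1$ further steps. This is impossible, so the walk stays in copy $2$, which gives (d).
\end{proof}

\section{Separated Cores}\label{sec:cores}

We next cover most of a system by sets of small diameter, ordered so that short walks between them go in one direction only. Both arguments in this section are standard ball growing. The first is due to Seymour \cite{S}; for the second, compare \cite{LS}. We include proofs because we need these particular forms.

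\begin{lemma}\label{lem:seymour}
Let $W$ be a set of at most $n$ vertices in a digraph, where $n\ge16$. Let $0<\eps<1$, and let $\mu$ be a positive weight on $W$ with $\mu(x)\ge\mu(W)/3n$ for all $x$. Then there are disjoint nonempty sets $P_1,P_2,\ldots\subseteq W$ such that no edge leads from $P_i$ to $P_j$ for $i<j$, distances between points of the same $P_i$ are $O(\eps^{-1}\log n\log\log n)$, and
$\mu(W\setminus\bigcup_iP_i)\le\eps\mu(W)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\log 3n$, $\kappa=\eps/\Lambda$ and $D=\lceil\kappa^{-1}\ln\Lambda\rceil$. We show by induction that each $V\subseteq W$ has such a family, with distances at most $2D$, that misses weight at most
\[\kappa\sum_{x\in V}\mu(x)\log\frac{\mu(V)}{\mu(x)}.\]
For $V=W$ this is at most $\eps\mu(W)$.

If all distances between points of $V$ are at most $2D$, take $V$ itself. Otherwise choose $x,y\in V$ with $d(x,y)>2D$. In the digraph induced on $V$, the out-ball of $x$ and the in-ball of $y$ of radius $D$ are disjoint, so one of them has weight at most $\mu(V)/2$. Let $V_i$ be the corresponding ball of radius $i\le D$, and put $\ell_i=\log(\mu(V)/\mu(V_i))\in[1,\Lambda]$.

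Some $i<D$ satisfies $\mu(V_{i+1})\le(1+\kappa\ell_i)\mu(V_i)$. Otherwise, as $\kappa\ell_i\le1$, we would have $\ell_{i+1}<\ell_i-\log(1+\kappa\ell_i)\le(1-\kappa)\ell_i$ for all $i<D$, and so $\ell_D<1$.

Discard $V_{i+1}\setminus V_i$, and apply induction to $V_i$ and to $V\setminus V_{i+1}$. List the sets from $V_i$ first in the case of an out-ball, and last in the case of an in-ball. The discarded layer weighs at most $\kappa\mu(V_i)\log(\mu(V)/\mu(V_i))$. Adding the two inductive bounds gives the claim.
\end{proof}

\begin{lemma}\label{lem:cores}
Given integers $H\ge n\ge16$ and $w\ge1$, and $0<\eps<1$, there are numbers
\[\Delta=O(w\eps^{-1}\log n\log\log n),\qquad E=O(w\eps^{-1}\log H)\]
with the following property. Let $X$ be a system whose balls of radius $E$ have at most $n$ vertices, and let $\mu_1,\mu_2:X\to\{0,\dots,H\}$. Then there are disjoint subsets $P\subseteq X$, called \emph{cores}, with labels $\alpha(P)\in\{0,\dots,n-1\}$, such that:
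\begin{enumerate}[(a)]
\item $d(x,y)\le\Delta$ when $x$ and $y$ lie in the same core;
\item $d(P,P')>w$ for distinct cores with $\alpha(P)\le\alpha(P')$;
\item $X$ is partitioned into \emph{regions} of undirected diameter at most $E$, in each of which the vertices outside the cores carry at most a fraction $4\eps$ of each $\mu_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We remove regions from $X$ one at a time. Pick a remaining vertex, and let $W_i$ consist of the remaining vertices within undirected distance $iw$ of it. While $iw\le E$, the weight $\mu_j(W_i)$ is an integer between $0$ and $nH$. It can therefore grow by a factor larger than $1+\eps$ at most $1+\log_{1+\eps}(nH)$ times. Hence some $i=O(\eps^{-1}\log H)$ has $\mu_j(W_{i+1})\le(1+\eps)\mu_j(W_i)$ for both $j$. Choose $E$ to be at least $2(i+1)w$ for every $i$ in this range, and remove $W_{i+1}$ as a region.

The cores of this region will lie in $W=W_i$, which has undirected distance more than $w$ from all later regions. Apply Lemma~\ref{lem:seymour} to $W$ in the digraph with an edge $x\to y$ whenever $d(x,y)\le w$. Use the weight
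\[\mu=\frac1{|W|}+\frac{\mu_1}{\mu_1(W)}+\frac{\mu_2}{\mu_2(W)},\]
omitting any term with denominator $0$. Label the resulting sets in order, starting from $0$. They miss at most a fraction $3\eps$ of each $\mu_j(W)$, and (a)--(c) follow.
\end{proof}

\section{Matchings in Systems}

We can now prove the matrix form of our main result.

\begin{theorem}\label{thm:matrix}
For each $n\ge16$ there are integers $\rho=O(\log^5n)$ and $b=O(\log^6n)$ with the following property. If all balls of radius $b$ in a system $X$ have at most $n$ vertices, then some bijection $\sigma$ from the even vertices to the odd vertices satisfies $\bar d(x,\sigma x)\le\rho$ for all $x$.
\end{theorem}

Throughout this section we use the parameters
\begin{gather*}
L=\lceil\log n\rceil,\qquad k=\lceil L/\log L\rceil,\qquad T=k(L+1),\qquad \eps=1/(20T),\\
t_s=10(T-s+1),\qquad w=2t_0,\qquad H=(2L+3)^k .
\end{gather*}
Let $\Delta$ and $E$ be given by Lemma~\ref{lem:cores}, rounded up to integers. Put
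\[\rho_0=2\Delta+t_0,\qquad\rho=5\rho_0,\qquad b=kE.\]
Since $\log H=O(L)$, we have $\rho=O(T^2L\log L)=O(L^5)$ and $b=O(kT^2L)=O(L^6)$. Let $X$ satisfy the hypothesis of the theorem.

\subsection{Making Every Edge Reversible}

\begin{proposition}\label{prop:sym}
For each $B\subseteq X$ there are a system $Y$ and a map $\pi:Y\to X$ such that:
\begin{enumerate}[(i)]
\item the fiber over $x$ consists of one vertex with the parity of $x$, together with $g(x)$ even and $g(x)$ odd vertices, where $\sum_{x\in B}g(x)\le|B|/4$;
\item $\bar d(\pi y,\pi y')\le\rho_0$ for every edge $y\to y'$ of $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build systems $X=Y_0,Y_1,\dots,Y_T=Y$, obtaining $Y_{s+1}$ from $Y_s$ by Lemma~\ref{lem:extract} with $t=t_s$. Call a walk in $Y_s$ \emph{short} if its length is at most $t_s$. Write $\hull(Z)$ for the set of vertices on short walks from $Z$ to $Z$. Since $(1+4/t_s)\,t_{s+1}+6\le t_s$, Lemma~\ref{lem:extract}(b) gives:
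\begin{itemize}
\item[(P)] If a short walk in $Y_{s+1}$ runs from $y$ through $y'$ to $y''$, then a short walk in $Y_s$ runs from $\pi y$ through $\pi y'$ to $\pi y''$.
\end{itemize}

The steps are grouped into $k$ rounds of $L+1$ steps. At the start of each round we choose cores in $X$ by Lemma~\ref{lem:cores}, using two weights. The first, $\mu_1$, is the indicator of the \emph{unfinished} vertices, those that lie in no core of an earlier round. The second, $\mu_2$, is the current size of the fiber on $B$, and is $0$ off $B$.

\emph{One round.}
Let $Y_*$ be the system at the start of the round. Write labels as binary strings of length $L$. A \emph{block} of level $j$ is the set $\nu$ of labels with a given prefix of length $j$. For $j<L$, it has a lower half $\nu0$ and an upper half $\nu1$. Let $Z_\nu$ be the set of vertices of the current system that lie over cores with label in $\nu$. By (P) and Lemma~\ref{lem:cores}(b), the following hold at every step.
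\begin{itemize}
\item[(A)] No short walk leads from a vertex over a core $P$ to a vertex over a different core $P'$ with $\alpha(P)\le\alpha(P')$.
\item[(B)] For disjoint blocks $\nu$ and $\nu'$, the sets $\hull(Z_\nu)$ and $\hull(Z_{\nu'})$ have disjoint images in $X$.
\end{itemize}
For (B), a common point of the images would give a walk of length at most $2t_0=w$ from a core of the lower block to a core of the higher one.

After $j\le L$ steps of the round, we maintain the following for all blocks $\nu\ne\nu'$ of level $j$.
\begin{itemize}
\item[(I1)] No short walk leads from $Z_\nu$ to $Z_{\nu'}$.
\item[(I2)] The projection to $Y_*$ is injective on $\hull(Z_\nu)$.
\end{itemize}
For $j=0$ there is a single block, and both conditions are trivial. For $j<L$, the next step extracts $Z=\bigsqcup_\nu Z_{\nu1}$, where $\nu$ runs over the blocks of level $j$. This is allowed by (I1).

We check (I1) at level $j+1$. For halves of different blocks it follows from (P). For walks from $Z_{\nu0}$ to $Z_{\nu1}$ it follows from (A). A short walk from $Z_{\nu1}$ ends over the old hull of $Z_{\nu1}$ by Lemma~\ref{lem:extract}(c), so by (B) it does not end in $Z_{\nu0}$.

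We check (I2). By (P), the new hull of either half projects into the old hull of that half, which lies in the old hull of $Z_\nu$. It suffices to see that this projection is injective. For $Z_{\nu1}$ this is Lemma~\ref{lem:extract}(d). For $Z_{\nu0}$, the old hull misses $\Omega$ by (B), so none of its vertices is duplicated.

The last step of the round extracts the set of all vertices over cores, partitioned according to the core. This is allowed by (I1) at level $L$ and by (A). By Lemma~\ref{lem:extract}(c) and (P), the following holds from then on:
\begin{itemize}
\item[(C)] A short walk that starts over a core $P$ of this round ends over a vertex $x\in X$ with $d(P,x)+d(x,P)\le t_0$.
\end{itemize}

At each step of the round, $\Omega$ injects into $Y_*$ by (I2) and (B). Also, by (B), $\Omega\setminus Z$ has no vertex over a core. So the round leaves the sizes of the fibers over cores unchanged, and multiplies the other sizes by at most $1+2(L+1)$. In particular, fibers never have more than $H$ elements, as the choice of $\mu_2$ requires.

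\emph{Proof of (i).}
By Lemma~\ref{lem:cores}(c), each round multiplies the total size of the fibers over $B$ by at most $1+8\eps(L+1)$. The final total is at most $e^{8\eps T}|B|\le\frac32|B|$. Together with Lemma~\ref{lem:extract}(a), this gives (i).

\emph{Proof of (ii).}
Fix $x\in X$, and let $f_i(s)$ count the vertices in the ball of radius $s$ about $x$ that are unfinished after round $i$. Summing Lemma~\ref{lem:cores}(c) over the regions that meet this ball gives $f_i(s)\le4\eps f_{i-1}(s+E)$. Hence
\[f_k(0)\le(4\eps)^kf_0(kE)<L^{-k}n\le1 .\]
Thus every vertex of $X$ lies in a core of some round. An edge of $Y_T$ is a short walk, so (ii) follows from (C) and Lemma~\ref{lem:cores}(a).
\end{proof}

\subsection{Removing the Added Vertices}

\begin{lemma}\label{lem:half}
If all vertices of $A\subseteq X$ have the same parity, then at least $|A|/2$ vertices of the other parity lie within round-trip distance $\rho_0$ of $A$.
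\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cores} with both weights equal to the indicator of $A$. The cores contain at least half of $A$. For a core $P$, let $V_P$ be the set of midpoints of walks of length $2$ from $A\cap P$ to itself. The identity block of $\Theta^2$ on $A\cap P$ factors through $K^{V_P}$, so $|V_P|\ge|A\cap P|$. The sets $V_P$ are disjoint by Lemma~\ref{lem:cores}(b). They lie within round-trip distance $\Delta+2\le\rho_0$ of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
We check Hall's condition for a set $S$ of even vertices. Let $S_j$ be the set of vertices within round-trip distance $j\rho_0$ of $S$. For $j\ge1$, let $u_j$ and $v_j$ count the even and odd vertices of the layer $S_j\setminus S_{j-1}$. Suppose for a contradiction that $|S|>v_1+\dots+v_5$.

Apply Proposition~\ref{prop:sym} with $B$ the union of layers $2$ and $4$. Let $g_j$ be the sum of $g$ over layer $j$. Some bijection from the even to the odd vertices of $Y$ runs along edges. It sends the even vertices over $S_j$ to odd vertices over $S_{j+1}$. For $j=1$ and $j=3$ this gives
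\[|S|+u_1\le v_1+v_2+g_2,\qquad |S|+u_1+u_2+u_3\le v_1+\dots+v_4+g_4.\]
Therefore $v_3+v_4+v_5<g_2$ and $u_1+u_2+u_3<g_4$.

By Lemma~\ref{lem:half}, $v_2\le2(u_1+u_2+u_3)$ and $u_4\le2(v_3+v_4+v_5)$. It follows that
\[|B|=u_2+v_2+u_4+v_4<3(g_2+g_4)\le\tfrac34|B|,\]
a contradiction. Since there are as many even vertices as odd ones, Hall's theorem gives the bijection.
\end{proof}

\section{The Matching Theorem}

\begin{theorem}[Matching Theorem]\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $m\ge1$ and $r\ge2$. Let $M$ and $N$ be interval-decomposable $\R^m$-indexed modules with neckless bars, and with $\dim M_p,\dim N_p\le r$ for all $p$. Suppose that some morphism $f:M\to N$ has $\delta$-trivial kernel and cokernel, or that $M$ and $N$ are $\delta$-interleaved. Then there is a matching between $\B_M$ and $\B_N$ in which
\begin{enumerate}[(i)]
\item matched bars are $(C\delta\log^5r)$-interleaved, and
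\item unmatched bars are $(C\delta\log^{11}r)$-trivial.
\end{enumerate}
\end{theorem}

We first reduce to the case of an interleaving. Given $f$ and $y\in N_p$, choose $x\in M_{p+\delta}$ with $f(x)=\varphi^\delta(y)$, and put $f'(y)=\varphi^\delta(x)$. The hypotheses on $f$ make $f':N\to M(2\delta)$ a well-defined morphism. Together with $\varphi^{2\delta}\circ f$, it forms a $2\delta$-interleaving.

If $\delta=0$, then $M\cong N$ and there is nothing to prove. So, after rescaling, we assume that $M$ and $N$ are $1$-interleaved. Take $\rho$ and $b$ from Theorem~\ref{thm:matrix} with $n=8r$, and put $a=2\rho+1$.

\subsection{Cycles of Bars}

Call the bars of $M$ even and the bars of $N$ odd. For bars $I,J$ of opposite parity, the interleaving has a component $C(I)\to C(J)(1)$. Let $\theta_{JI}(p)\in K$ be its value at $p$, and put $\theta_{JI}=0$ for bars of equal parity. The interleaving identities say that
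\begin{equation}\label{eq:int}
\sum_J\theta_{I'J}(p+1)\,\theta_{JI}(p)=\delta_{II'}\qquad\text{if }p\in I\text{ and }p+2\in I'.
\end{equation}
By naturality, a morphism between interval modules is a constant scalar on each connected subset of the intersection of their supports.

A \emph{cycle} at $I$ is a sequence of bars $I=I_0,I_1,\dots,I_\ell=I$, with $1\le\ell<a$, such that
\[\prod_{j<\ell}\theta_{I_{j+1}I_j}(p+j)\neq0\qquad\text{for some }p\in I[a].\]
We say that $I$ is \emph{$s$-deep} at $p$ if $p-s\in I$ and $p+s\in I$.

\begin{lemma}\label{lem:cycle}
Let $I_0,\dots,I_\ell$ be a cycle at $I$, and let $J=I_i$.
\begin{enumerate}[(i)]
\item Each factor $\theta_{I_{j+1}I_j}(p+j)$ is a nonzero constant for $p\in I[a]$.
\item If $I$ is $s$-deep at $p$ and $s\ge a$, then $J$ is $(s-a)$-deep at $p$.
\item If $I$ is $2a$-deep at some point, then the sequence rotated to start at $J$ is a cycle at $J$, and $I$ and $J$ are $a$-interleaved.
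\end{enumerate}
\end{lemma}

\begin{proof}
The product is the value of a morphism $C(I)\to C(I)(\ell)$. As $I$ is neckless, $I[a]$ lies in one component of $I[\ell]$, and there the product is a constant $c\ne0$. On that component each factor is nonzero, and hence constant. This proves (i).

For (ii), the points $p-s$ and $p+s-a$ lie in $I[a]$. By (i), $J$ contains $p-s+i$ and $p+s-a+i$, and we conclude by order-convexity.

For (iii), let $I$ be $2a$-deep at $p$. Then $p-\ell$ and $p$ lie in $I[a]$, and $p-\ell+i\in J[a]$ by (ii). By (i), the rotated product at $p-\ell+i$ equals $c$. So the rotated sequence is a cycle, with product $c$ on $J[a]$. Let $u:C(I)\to C(J)(i)$ and $v:C(J)\to C(I)(\ell-i)$ be the two partial composites. Then $c^{-1}\varphi^{a-i}u$ and $\varphi^{a-\ell+i}v$ form an $a$-interleaving.
\end{proof}

Let $\Gamma$ be the digraph whose vertices are the bars that are $2a$-deep at some point. It has an edge $I\to J$ whenever some cycle begins with $I,J$. For such an edge, let $\Psi_{JI}$ be the value of $\theta_{JI}$ on $I[a]$, and let all other entries of $\Psi$ be $0$. By Lemma~\ref{lem:cycle}(ii) and (iii), moving along an edge of $\Gamma$ in either direction lowers the depth at a given point by at most $a$.

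\subsection{Proof of the Matching Theorem}

Put $D=(a+2b+2)a=O(\log^{11}r)$, and call a bar \emph{long} if it is $D$-deep at some point. If $I$ is $D$-deep at $p$, then
\begin{equation}\label{eq:deep}
\text{every bar within undirected $\Gamma$-distance $a+2b$ of $I$ is $2a$-deep at $p$.}
\end{equation}
These bars all contain $p$, so there are at most $2r$ of them.

Let $S$ be a finite set of long bars of $M$. Let $X_S$ be the finite set of bars within undirected $\Gamma$-distance $a$ of $S$. Restrict $\Psi$ to $X_S$ and form its double \eqref{eq:double}. Each edge of the double lies over a walk of length at most $2$ in $\Gamma$. By \eqref{eq:deep}, its balls of radius $b$ have at most $4r$ vertices. So Theorem~\ref{thm:matrix} applies. It gives each $I\in S$, taken in the first copy, its own partner of opposite parity, lying with $I$ on a closed walk of length at most $\rho$.

We claim that this walk stays in the first copy. Let $I$ be $D$-deep at $p$. If the walk leaves the first copy, it uses an entry $(1-\Psi^2)_{yx}\ne0$. The rest of it lies over a $\Gamma$-walk $\omega$ from $y$ through $I$ to $x$, of length at most $2\rho-2$. In particular, $x$ and $y$ are within undirected distance $2\rho-2$ of $I$.

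Suppose that $\theta_{yJ}(p+1)\theta_{Jx}(p)\ne0$ for some bar $J$. By \eqref{eq:deep}, the factors along $\omega$, evaluated at $p+2,p+3,\dots$, are nonzero. Thus $x,J$ followed by $\omega$ is a cycle at $x$. The bar $x$ is $3a$-deep at $p$, so Lemma~\ref{lem:cycle} shows that $x\to J\to y$ is a walk in $\Gamma$, with $J\in X_S$. Conversely, for any such walk in $\Gamma$, \eqref{eq:deep} gives $\Psi_{Jx}=\theta_{Jx}(p)$ and $\Psi_{yJ}=\theta_{yJ}(p+1)$. Hence $(\Psi^2)_{yx}=\delta_{xy}$ by \eqref{eq:int}. This contradiction proves the claim.

The partner of $I$ is therefore a bar of $N$ that lies with $I$ on a closed $\Gamma$-walk of length at most $\rho$. By \eqref{eq:deep} this walk is a cycle at $I$, and by Lemma~\ref{lem:cycle}(iii) the two bars are $a$-interleaved.

Join a bar of $M$ to a bar of $N$ if they are $a$-interleaved. We have verified Hall's condition for finite sets of long bars of $M$. A bar that is $D$-deep at $p$ has at most $r$ neighbors, because they all contain $p$. Hall's theorem for families of finite sets \cite{H} gives a matching that covers all long bars of $M$. By symmetry, another matching covers all long bars of $N$.

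Draw an arrow from each long bar to its partner in the corresponding matching. The arrows form disjoint directed paths and even cycles. Taking alternate arrows in each, we can cover every vertex except perhaps the last one of a finite path, and that vertex is not long. This gives one matching that covers all long bars. Matched bars are $a$-interleaved and unmatched bars are $2D$-trivial, which proves Theorem~\ref{thm:main}.\qed

\subsection{Algebraic Stability in Many Parameters}

\begin{corollary}
Let $M$ and $N$ be interval-decomposable modules with neckless bars and pointwise dimension at most $r\ge2$. Then $d_B(M,N)\le O(\log^{11}r)\,d_I(M,N)$. If all bars are upsets, then $d_B(M,N)\le O(\log^5r)\,d_I(M,N)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}. An upset is not $s$-trivial for any $s$, so in the second case all bars are matched.
\end{proof}

\section{A Lower Bound}

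\subsection{A System of Flags}

\begin{theorem}\label{thm:flags}
For every field $K$ and integer $q\ge2$, there is a system with $2^{O(q^2\log q)}$ vertices in which every bijection $\sigma$ from the even vertices to the odd vertices has $\bar d(x,\sigma x)\ge(q+1)/2$ for some $x$.
\end{theorem}

\begin{proof}
Choose a prime power $Q$ with $q^2\le Q\le2q^2$. Let $S$ be the set of complete flags $x=(x_1\subset\dots\subset x_q)$ in $\mathbb F_Q^{q+1}$, where $\dim x_i=i$. For $i>q$, let $x_i$ be the whole space. The function
\[\lambda(x,y)=\min\{s\ge0: x_i\subseteq y_{i+s}\text{ for all }i\}\]
satisfies the triangle inequality.

A \emph{panel} of type $j$ is a maximal set of flags that agree outside index $j$. Let $T$ be the set of panels. Each flag lies in $q$ panels and each panel has $Q+1$ flags, so
\begin{equation}\label{eq:count}
q|T|=\frac{q^2}{Q+1}|S|<|S|.
\end{equation}

\emph{A telescoping identity.}
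Let $D:K^S\to K^T$ send a flag to the sum of its panels. Let $E_j:K^T\to K^S$ send a panel of type $j$ to the sum of its flags, and other panels to $0$. Then $E_jD=1+h_j$, where the usual Hecke operator $h_j$ sends $x$ to the sum of the flags that differ from $x$ exactly at index $j$. Put
\[C=\sum_{j=1}^q(-1)^{j-1}h_1\cdots h_{j-1}E_j,\qquad R=(-1)^qh_1\cdots h_q .\]
The sum $CD$ telescopes, and we get
\begin{equation}\label{eq:tele}
CD+R=1.
\end{equation}

We need two facts about flags. First, suppose $y$ arises from $x$ by replacing the subspaces of index $j,j-1,\dots,1$ in turn, possibly by themselves. Then $x_i\subseteq y_{i+1}$ for all $i$, so $\lambda(x,y)\le1$.

Second, if $R_{yx}\ne0$, then
\begin{equation}\label{eq:far}
\lambda(y,x)\ge q.
\end{equation}
Indeed, in this case $x_i$ and $y_i$ are distinct hyperplanes of $y_{i+1}$ for each $i\le q$, so $y_{i+1}=x_i+y_i$. If $y_1\subseteq x_q$, induction would give $y_{q+1}\subseteq x_q$, which is false.

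\emph{The system.}
Let $\tilde S$ be a second copy of $S$, and put $W=T\sqcup\tilde S$. Define
\[A=\begin{pmatrix}D\\1\end{pmatrix}:K^S\to K^W,\qquad B=\begin{pmatrix}C&R\end{pmatrix}:K^W\to K^S.\]
By \eqref{eq:tele}, $BA=1$, so $e=AB$ is idempotent. Put $e'=1-e$. The following maps between $K^S\oplus(K^W)^q$ and $(K^W)^q\oplus K^S$ are mutually inverse:
\begin{align*}
(x,w_1,\dots,w_q)&\mapsto(Ax+e'w_1,\ ew_1+e'w_2,\ \dots,\ ew_{q-1}+e'w_q,\ Bw_q),\\
(v_1,\dots,v_q,y)&\mapsto(Bv_1,\ e'v_1+ev_2,\ \dots,\ e'v_{q-1}+ev_q,\ e'v_q+Ay).
\end{align*}
They define a system. Its even vertices are a copy of $S$ at position $0$ and copies of $W$ at positions $1,\dots,q$. Its odd vertices are copies of $W$ at positions $1,\dots,q$ and a copy of $S$ at position $q+1$. Since $|S|\le Q^{(q+1)^2}$, it has the stated size.

\emph{Long round trips.}
Attach a flag to each vertex, choosing for each panel one of its flags. By the first fact, nonzero entries of $D$, $C$ and $R$ join flags with $\lambda\le1$. So $\lambda\le2$ along every edge of the system.

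An edge that leads from a copy of $\tilde S$ to a vertex outside all copies of $\tilde S$ comes from an entry of $R$ or $DR$. By \eqref{eq:far}, $\lambda$ is at least $q-1$ in the reverse direction. Hence a closed walk through such an edge has length at least $1+(q-1)/2$.

By \eqref{eq:count}, a bijection $\sigma$ cannot send every vertex at position $0$ into the copies of $T$. So it sends some such vertex $x$ either to a copy of $\tilde S$ or to position $q+1$. In the first case, a closed walk through $x$ and $\sigma x$ uses an edge of the kind just considered. In the second case, it has length at least $2(q+1)$, since an edge changes the position by at most $1$.
\end{proof}

\subsection{Failure of Lipschitz Stability}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, over every field and for all large $r$, there are $1$-interleaved modules $M$ and $N$, each a sum of at most $r$ upset modules, with
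\[d_B(M,N)\ge c\sqrt{\log r/\log\log r}.\]
The bars may be taken to be convex upsets in $\R^2$. Alternatively, $M$ and $N$ may be taken to be free $\R^m$-indexed modules with $m\le r$.
\end{theorem}

\begin{proof}
We encode a system in upsets, following the idea of \cite{BBK}. Take the largest $q$ for which the system $X$ of Theorem~\ref{thm:flags} has at most $r$ vertices. Then $q$ is at least a constant times $\sqrt{\log r/\log\log r}$. List the vertices as $z_1,\dots,z_m$, and define $\gamma(x)\in[0,q]^m$ by $\gamma(x)_i=\min(d(z_i,x),q)$.

We choose upsets $U_x$ such that
\begin{equation}\label{eq:encode}
U_x+s\subseteq U_y\iff\gamma(y)\le\gamma(x)+s.
\end{equation}
For free modules, take $U_x=\{p\in\R^m:p\ge\gamma(x)\}$. In the plane, take
\[U_x=\Big\{(p_1,p_2):\ \frac{p_1+p_2}2\ge F_x\Big(\frac{p_1-p_2}2\Big)\Big\}.\]
Here $F_x$ takes the value $2qi^2+\gamma(x)_i$ at $5qmi$ for $i=1,\dots,m$. It is linear between these points, has slope $-1$ to their left, and has slope $1$ to their right. The function $F_x$ is convex and $1$-Lipschitz, so $U_x$ is a convex upset, and \eqref{eq:encode} holds.

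Let $M$ and $N$ be the sums of the $C(U_x)$ over the even and odd vertices, respectively. A nonzero morphism $C(U_x)\to C(U_y)(s)$ exists exactly when $U_x+s\subseteq U_y$. An edge $x\to y$ gives $\gamma(y)\le\gamma(x)+1$, so the entries of $\Theta$ define a $1$-interleaving.

An $s$-matching must match every bar. If $s<q$ and $U_x,U_y$ are $s$-interleaved, then \eqref{eq:encode}, read in the coordinates of $x$ and $y$, gives $d(x,y)\le s$ and $d(y,x)\le s$. By Theorem~\ref{thm:flags}, $d_B(M,N)\ge(q+1)/4$.
\end{proof}

The interleaving morphism $M\to N(1)$ has $2$-trivial kernel and cokernel, so the bound applies to both forms of Theorem~\ref{thm:main}. It also shows that the constants of \cite{B21} for free modules and for rectangles cannot be made independent of $m$.

\end{document}
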